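\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\it Proof.} }{\hfill$\Box$\medskip}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb C}{\rm P}^1}
\newcommand{\tM}{\tilde M}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\Tr}{{\rm Tr}_\Gamma\,}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\OO}{{\rm O}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Allowable complex metrics of constant curvature and three-dimensional gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the complex Einstein metrics on closed and on conformally compact 3-manifolds which are allowable in the sense of Kontsevich and Segal. For non-zero cosmological constant and real boundary data, each of them is a contour deformation of a real solution. The results for positive and zero sectional curvature hold in every dimension.
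\end{abstract}

\section{Introduction}

In \cite{Wi} E.~Witten proposed that a complex solution of Einstein's equations should count as a saddle point of the gravitational path integral only if it is allowable. This pointwise condition is due to M.~Kontsevich and G.~Segal \cite{KS} and extends one of J.~Louko and R.~Sorkin \cite{LS}. Without it there are flat metrics on spheres, flat wormholes, and metrics of curvature 1 on odd-dimensional spheres whose volume is any integer multiple of the usual one. Witten asked whether allowability removes such solutions, and he verified this for rotationally symmetric examples given by a contour in one complex variable. A related problem goes back to A.~Maloney and Witten \cite{MW}. They found that the real hyperbolic 3-manifolds with a given torus at infinity do not add up to a sensible partition function, and they named additional complex saddle points as a possible remedy.

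Here we determine the allowable solutions in dimension three, with no assumption on symmetry or topology. In this dimension an Einstein metric has constant sectional curvature $\kappa$, and for a real cosmological constant we can normalize $\kappa$ to be $1$, $0$ or $-1$.

Our method uses the fact that the sphere, hyperbolic space and their negative definite counterparts are real forms of complex quadrics. A complex metric of curvature $\pm1$ develops into such a quadric, and we have to show that its holonomy preserves a Riemannian real form. Every complete Riemannian manifold $N$ of curvature $\pm1$ has a natural complexification $N_\CC$ with a holomorphic metric. It is a bundle of open balls over $N$, and $N$ is its zero section (see Section~\ref{s-facts}). We call $(M,g)$ a {\it contour deformation} of $N$ if it is isometric to a smooth section of $N_\CC\to N$ with the induced metric. Then $M$ and $N$ are isotopic in $N_\CC$, so they are equivalent saddle points in the sense of \cite[Section 2]{Wi}.

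The result is the following.

\medskip
{\bf Theorem.} {\it Let $g$ be an allowable complex metric of constant sectional curvature $\kappa$ on a connected manifold $M$ of dimension $n\ge2$.
\begin{enumerate}
\item $\kappa=1$, $M$ closed.\\
Then $(M,g)$ is a contour deformation of a spherical space form, and $\Vol(M,g)=\Vol(S^n)/|\pi_1(M)|$.
\item $\kappa=0$, $n\ge3$, $(M,g)$ asymptotically Euclidean.\\
Then $M$ is diffeomorphic to $\RR^n$.
\item $\kappa=0$, $M$ closed.\\
Then the Levi-Civita connection of $g$ has finite holonomy, and $M$ is diffeomorphic to a flat Riemannian manifold.
\item $\kappa=-1$, $n=3$, $M$ closed and oriented.\\
Then $(M,g)$ is a contour deformation of a closed hyperbolic manifold $N$, and $\Vol(M,g)=\Vol(N)$.
\item $\kappa=-1$, $n=3$, $(M,g)$ conformally compact and oriented.\\
If one boundary component is a sphere or a torus, then the boundary is connected. If the boundary metric is real, then $(M,g)$ is a contour deformation of a convex cocompact hyperbolic manifold $N$, and the projection $M\to N$ extends continuously to a conformal diffeomorphism between the boundaries.
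\end{enumerate}}

In particular, no closed allowable solution of three-dimensional de Sitter gravity has a larger volume than the round sphere. For a real torus at infinity, the solid tori $H^3/\ZZ$ listed in \cite{MW} represent all allowable saddle points, so the missing contributions cannot come from smooth allowable solutions. Moreover, there is no allowable wormhole between two tori, even if the boundary metrics are complex. This extends the three-dimensional case of the connectedness theorem of Witten and S.-T.~Yau \cite{WY} to allowable metrics.

Earlier tests of the criterion in dimension three concern explicit families, such as the complex BTZ metrics \cite{BCR} and the de Sitter saddle points of \cite{CHTU}. Complex metrics of constant curvature were studied by F.~Bonsante and C.~El~Emam \cite{BE}, whose developing map we use. They construct metrics of curvature $-1$ on closed surfaces with quasi-Fuchsian holonomy. These are allowable near the Fuchsian locus, so statement 4 fails for $n=2$. We do not know whether it holds for $n\ge4$. The theorem makes no claim about singular metrics or about metrics which are only limits of allowable ones, such as those with a Lorentzian boundary.

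Section~\ref{s-allowable} fixes the notation and contains the linear algebra. In Section~\ref{s-facts} we describe the complex space forms, prove an estimate for the complex distance, and quote the results on discrete groups that we need. The five cases are treated in Section~\ref{s-cases}.

\section{Allowable complex metrics}\label{s-allowable}

A complex metric on $M$ is a smooth non-degenerate symmetric bilinear form $g$ on $TM\otimes\CC$. Its Levi-Civita connection, its curvature and its Laplacian $\Delta_g=-{\rm tr}_g\nabla^2$ are given by the usual formulas. We also write $g$ for the induced bilinear forms on covectors and $p$-forms. The metric is {\it allowable} \cite[Theorem 2.2]{KS} if each tangent space has real linear coordinates $y_1,\dots,y_n$ with
\[
g=\sum_j\lambda_jy_j^2,\qquad \lambda_j\in\CC\setminus\{0\},\qquad \sum_j|\arg\lambda_j|<\pi .
\]
Its volume density is $\vol_g=\prod_j\lambda_j^{1/2}\,|dy_1\cdots dy_n|$, with principal square roots. All products $\prod_j\lambda_j^{\pm1/2}$ have positive real part. Hence
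\begin{equation}\label{forms}
\re\big(g(\omega,\bar\omega)\,\vol_g\big)>0\qquad\mbox{for every complex $p$-form }\omega\ne0,\quad 0\le p\le n.
\end{equation}
The arguments of the $\lambda_j$ lie in an interval of length less than $\pi$ which contains $0$. Therefore
\begin{equation}\label{W}
g(v,v)\notin(-\infty,0]\qquad\mbox{for every real vector }v\ne0 .
\end{equation}

\begin{lemma}\label{l-linear}
Let $g$ be a complex symmetric bilinear form on a real vector space $V$ which satisfies {\rm(\ref{W})}. Then $g$ is non-degenerate. If $u\ne0$ is a complex covector with $g(u,u)\in[0,\infty)$, then $\re u\ne0$. If moreover $g(u,u)=0$, then $u:V\to\CC$ is onto.
\end{lemma}

\begin{proof}
Let $w=v+iv'\ne0$. We claim that $g(w,\bar w)=g(v,v)+g(v',v')$ does not lie in $(-\infty,0]$. This is clear if $v$ and $v'$ are linearly dependent. Otherwise we use the classical convexity argument for pairs of quadratic forms. The values of $g$ on the vectors $v\cos t+v'\sin t$ trace out a possibly degenerate ellipse with centre $\frac12g(w,\bar w)$. It meets every ray which starts at its centre, so the claim follows from (\ref{W}).

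Thus $g$ is non-degenerate. If $\alpha=g(w,\cdot)$ is a real covector, then $g(\alpha,\alpha)=\alpha(w)$ is the complex conjugate of $\alpha(\bar w)=g(w,\bar w)$. Hence $g(i\alpha,i\alpha)\notin[0,\infty)$, which is the second assertion. For the third, apply the second to all $e^{it}u$.
\end{proof}

We call $(M,g)$ {\it asymptotically Euclidean} if the complement of a compact set is a finite non-empty union of ends, each diffeomorphic to the exterior of a ball in $\RR^n$, on which $g$ tends to the Euclidean metric at infinity. We call it {\it conformally compact} if $M$ is the interior of a compact manifold $\bar M$ with non-empty boundary and $\bar g=r^2g$ extends to a smooth allowable metric on $\bar M$. Here $r\ge0$ is a defining function of the boundary. The restriction of $\bar g$ to $T\partial\bar M$ is the {\it boundary metric}.

From now on $(M,g)$ is closed, asymptotically Euclidean or conformally compact. In each case there is a complete Riemannian metric $h$ such that the matrices of $g$ in $h$-orthonormal frames stay in a compact set of allowable forms. In the last case we take $h=r^{-2}\bar h$ with a Riemannian metric $\bar h$ on $\bar M$. By Lemma~\ref{l-linear} and compactness, $|\re u|_h/|u|_h$ is bounded below on the covectors with $g(u,u)\in[0,\infty)$. Consequently there is an $\eps>0$ such that
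\begin{equation}\label{gradient}
g(u,u)=1\quad\Longrightarrow\quad|\re u|_h\ge\eps .
\end{equation}
We lift $g$ and $h$ to the universal covering $\tM$, write $d$ for the distance of $h$ on $\tM$, and put $\Gamma=\pi_1(M)$.

\section{Some facts on complex space forms and discrete groups}\label{s-facts}

Let $z\cdot z'$ denote a non-degenerate symmetric complex bilinear form. The complex space forms are
\[
X_0=\CC^n,\qquad X_\kappa=\{z\in\CC^{n+1}\;|\;z\cdot z=\kappa\}\quad(\kappa=\pm1),
\]
with the holomorphic metric $dz\cdot dz$. Their isometry groups are $\OO(n,\CC)\ltimes\CC^n$ and $\OO(n+1,\CC)$.

\begin{theorem} {\rm(\cite{BE})}
If a complex metric $g$ has constant curvature $\kappa$, then there is an isometric immersion $D:\tM\to X_\kappa$. It is unique up to an isometry of $X_\kappa$, and hence equivariant under a homomorphism $\rho:\Gamma\to{\rm Isom}(X_\kappa)$.
\end{theorem}

In \cite{BE} this is stated for $\kappa=-1$. The case $\kappa=1$ follows by passing to $-g$, and for $\kappa=0$ one integrates a parallel orthonormal coframe. The differential of $D$ identifies $T_x\tM\otimes\CC$ with the tangent space of $X_\kappa$. For $\kappa=\pm1$ and $\xi\in\CC^{n+1}$, the function $\ell=D\cdot\xi$ therefore has gradient $\xi-\kappa\ell D$, and
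\begin{equation}\label{linear}
g(d\ell,d\ell)=\xi\cdot\xi-\kappa\ell^2 .
\end{equation}

The real forms $\RR^{n+1}$, $\RR^n$, $\RR^{n,1}$ of the ambient space contain the Riemannian space forms $Y_1=S^n$, $Y_0=\RR^n$, $Y_{-1}=H^n$. Let $p$ run through $Y_\kappa$ and $v$ through the unit tangent vectors at $p$, and put
\begin{align*}
T_1&=\{p\cosh t+iv\sinh t\;|\;t\ge0\}=X_1,\\
T_0&=\{p+itv\;|\;t\ge0\}=X_0,\\
T_{-1}&=\{p\cos t+iv\sin t\;|\;0\le t<\pi/2\}.
\end{align*}
The set $T_{-1}$ consists of those $z\in X_{-1}$ whose real part is timelike and future directed. Sending each point to $p$ defines a bundle $\pr:T_\kappa\to Y_\kappa$, which is equivariant under the isometries of $Y_\kappa$. For $N=Y_\kappa/\Gamma$ we define $N_\CC=T_\kappa/\Gamma$.

The metric is real and negative definite on the fibres of $\pr$. By (\ref{W}), $D$ is transverse to them. As for spacelike submanifolds \cite{Me}, and as noted in \cite{KS} for $\kappa=0$, this has the following consequence.

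\begin{lemma}\label{l-graph}
If $D(\tM)\subset T_\kappa$ and $\pr\circ D$ is proper, then $\pr\circ D:\tM\to Y_\kappa$ is a diffeomorphism. If in addition $\kappa=\pm1$ and $\rho(\Gamma)$ preserves $Y_\kappa$, then $(M,g)$ is a contour deformation of $N=Y_\kappa/\rho(\Gamma)$, and $\Vol(M,g)=\Vol(N)$ if $M$ is closed.
\end{lemma}

\begin{proof}
A proper local diffeomorphism is a covering, and $Y_\kappa$ is simply connected. Under the additional assumption the diffeomorphism is equivariant. So $N$ is a manifold and $D$ descends to a section of $N_\CC\to N$. Up to sign, $\vol_g$ is the pull-back of the holomorphic volume form, which is closed. Stokes' theorem, on the orientation covering if necessary, gives $\Vol(M,g)=\pm\Vol(N)$. The sign is positive by (\ref{forms}).
\end{proof}

Next we consider the complex distance from a point $o\in\tM$. Put
\[
q=(D-D(o))\cdot(D-D(o)).
\]
Then $g(dq,dq)=4q-\kappa q^2$. For $\kappa=\pm1$ this follows from (\ref{linear}), and for $\kappa=0$ it is immediate. Define $\delta$ by
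\[
q=4\sin^2\frac\delta2\quad(\kappa=1),\qquad q=\delta^2\quad(\kappa=0),\qquad q=4\sinh^2\frac\delta2\quad(\kappa=-1),
\]
where $0\le\re\delta\le L$, with $L=\pi$ for $\kappa=1$ and $L=\infty$ otherwise. The function $f=\re\delta$ is well defined and continuous, and it vanishes only where $q\in(-\infty,0]$. On $\{0<f<L\}$ the function $\delta$ has smooth local branches, and $g(d\delta,d\delta)=1$. By (\ref{gradient}) we have $|df|_h\ge\eps$ there. This is the general form of the observation in \cite{Wi} that the real part of the radius has no extremum along an allowable contour.

\begin{lemma}\label{l-distance}
Let $U$ be the component of $\{f<L\}$ which contains $o$. Then $U$ is contractible and $f\ge\eps\,d(o,\cdot)$ on $U$. For $\kappa\le0$ we have $U=\tM$.
\end{lemma}

\begin{proof}
In coordinates $v$ centred at $o$ we have $q=g_o(v,v)+O(|v|^3)$. By (\ref{W}), $o$ is an isolated zero of $f$.

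Consider on $\{0<f<L\}$ the vector field $-{\rm grad}_hf/|df|_h^2$. It has length at most $1/\eps$ and lowers $f$ at unit rate. Since $h$ is complete, the integral curve from $x$ exists up to the time $f(x)$. It converges to a zero $e(x)$ of $f$, and $d(x,e(x))\le f(x)/\eps$. By the same bound the convergence is uniform. Hence the flow gives a deformation retraction of $\{f<L\}$ onto $\{f=0\}$. The set $e(U)$ is connected and contains the isolated zero $o$, so $e(U)=\{o\}$.
\end{proof}

In particular, $M$ is aspherical and $\Gamma$ is torsion-free if $\kappa\le0$. We will combine this with the following known results.

\begin{theorem} {\rm(\cite{Gr}, \cite{DW}, \cite{Ba}, \cite{VSC})}\label{t-heat}
Let $(M,h)$ be a closed aspherical Riemannian $n$-manifold whose fundamental group is not virtually abelian. Then the heat kernel of $\tM$ satisfies $p_t(x,x)\le Ct^{-(n+1)/2}$ for $t\ge1$.
\end{theorem}

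Indeed, by Varopoulos' estimate \cite{VSC} it suffices that the balls of radius $s$ in $\Gamma$ have at least $cs^{n+1}$ elements. If this fails, then $\Gamma$ is virtually nilpotent by Gromov's theorem in the form of \cite{DW}, with degree of growth at most $n$. Its Hirsch length is $n$, so the formula for the degree in \cite{Ba} shows that it is virtually abelian.

\begin{theorem} {\rm(\cite{Mo}, \cite{Ma})}\label{t-rigid}
Let $\rho_1,\rho_2:\Gamma\to\PSL(2,\CC)$ be discrete faithful representations of a torsion-free group.
\begin{enumerate}
\item If both are cocompact, then they are conjugate by a holomorphic or antiholomorphic automorphism of $\CP$.
\item If both are convex cocompact with non-empty domains of discontinuity, then every equivariant biholomorphism between these domains is the restriction of a M\"obius transformation.
\end{enumerate}
\end{theorem}

\section{The allowable metrics of constant curvature}\label{s-cases}

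\subsection{$\kappa=1$, $M$ closed}

We first show that $\tM$ is compact. Put $c=D\cdot D(o)=\cos\delta$. Then $g(dc,dc)=1-c^2$, and $Z=\{f=\pi\}$ is the set where $c\in(-\infty,-1]$. By Lemma~\ref{l-distance} the closure $\bar U$ is compact. Let $\Sigma\subset Z$ be the topological boundary of $\bar U$. We have to show that $\Sigma$ is empty.

Let $x\in\bar U$ be a point with $c(x)=-1$. If $dc_x\ne0$, then $c$ is a submersion to $\CC$ at $x$ by Lemma~\ref{l-linear}, and $Z$ is locally half of a hyperplane. If $dc_x=0$, then $D(x)=-D(o)$ and $2+2c=(D-D(x))\cdot(D-D(x))$. By (\ref{W}), $x$ is then an isolated point of $Z$. In both cases $x$ has a neighbourhood $W$ in which $W\setminus Z$ is connected and dense. It follows that $W\subset\bar U$, so $x\notin\Sigma$.

Hence $c<-1$ on $\Sigma$. There $g(dc,dc)<0$, and Lemma~\ref{l-linear}, applied to $i\,dc$, shows that ${\rm Im}\,dc\ne0$. Near a point of $\Sigma$ the set $Z$ is therefore a hypersurface, and exactly one of its two sides lies in $U$. Thus $\Sigma$ is a compact hypersurface without boundary.

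Suppose that $\Sigma\ne\emptyset$. On $\Sigma$ we put
\[
s=\sqrt{c^2-1}>0,\qquad w=s^{-1}\big(D-c\,D(o)\big)\in D(o)^\perp .
\]
Then $w\cdot w=-1$, and differentiating $D=c\,D(o)+sw$ gives
\[
dw\cdot dw=s^{-2}\big(g+s^{-2}dc^2\big)\qquad\mbox{on }T\Sigma .
\]
Since $dc$ is real on $T\Sigma$, this form satisfies (\ref{W}). So it is a complex metric, and $w$ is an isometric immersion of $\Sigma$ into the space form $X_{-1}$ of dimension $n-1$. Choose a null vector $\xi\in D(o)^\perp$ for which $w\cdot\xi$ does not vanish identically. At a maximum of $|w\cdot\xi|$ the covector $d\log(w\cdot\xi)$ has real part $0$. Its square is $1$ by (\ref{linear}), which contradicts Lemma~\ref{l-linear}.

Thus $\tM=\bar U$ is compact and $\Gamma$ is finite. A finite subgroup of $\OO(n+1,\CC)$ is conjugate to a subgroup of the compact real form $\OO(n+1)$. So we may assume that $\rho(\Gamma)$ preserves $S^n$, and Lemma~\ref{l-graph} gives statement 1.

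\subsection{$\kappa=0$, $(M,g)$ asymptotically Euclidean}\label{ss-ae}

For $z\in\CC^n$ we have
\[
(\re\sqrt{z\cdot z})^2=\tfrac12\big(|z\cdot z|+\re(z\cdot z)\big)\le|\re z|^2 .
\]
By Lemma~\ref{l-distance} the map $\pr\circ D=\re D$ is proper, so it is a diffeomorphism $\tM\to\RR^n$. This holds for every choice of $D$, and also if $M$ is closed.

For $n\ge3$ each end of an asymptotically Euclidean manifold has a simply connected neighbourhood, so it lifts to $|\Gamma|$ different ends of $\tM$. Since $\RR^n$ has only one end, $\Gamma$ is trivial. This is statement 2.

\subsection{$\kappa=0$, $M$ closed}

We first prove that $\Gamma$ is virtually abelian. As in the theory of Novikov--Shubin invariants, we do this by studying a von Neumann trace near the bottom of the spectrum. After multiplying $M$ by a Riemannian circle if necessary, we may assume that $n=2k-1\ge3$.

Let $\Tr$ be the trace on the $\Gamma$-equivariant operators of $L^2(\tM,\vol_h)$, and let $\|\cdot\|_p$ be the associated $L^p$-norms. They satisfy H\"older's inequality \cite{FK}. If an operator of $\Gamma$-trace class has a continuous kernel, then its trace is the integral of the kernel over the diagonal of a fundamental domain \cite{At}.

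Write $\vol_g=\mu\,\vol_h$, and put $Q=(\Delta_h+m^2)^{-1}$ for $m>0$. The operator $P=\mu\,(\Delta_g+m^2)$ belongs to the form
\[
\int_{\tM}\big(g(du,d\bar u)+m^2|u|^2\big)\,\vol_g .
\]
By (\ref{forms}), $Q^{1/2}PQ^{1/2}$ is bounded and its real part has a positive lower bound which does not depend on $m$. So it has an inverse $K$ whose norm is bounded uniformly in $m$, and
\[
R=(\Delta_g+m^2)^{-1}=Q^{1/2}KQ^{1/2}\mu .
\]
Suppose that $\Gamma$ is not virtually abelian. H\"older's inequality, the bound $p_t(x,x)\le Ct^{-n/2}$ for $t\le1$, and Theorem~\ref{t-heat} give
\begin{equation}\label{upper}
|\Tr R^k|\le C\,\Tr Q^k=C'\!\int_0^\infty t^{k-1}e^{-m^2t}\,\Tr e^{-t\Delta_h}\,dt\le C''(1+|\log m|).
\end{equation}
The Neumann series of $R$ about any $m>0$ converges in $\|\cdot\|_k$. Hence $\Tr R^k$ is a real analytic function of $m>0$.

Now we compute this function for large $m$. Let $G_j(|x-y|)$, $1\le j\le k$, be the kernel of $(\Delta+m^2)^{-j}$ on Euclidean $\RR^n$. Since $n$ is odd, $G_j(s)$ is the product of $e^{-ms}$ and a polynomial in $1/s$. For $j<k$ this polynomial has degree $n-2j$, and $G_k(s)=c_nm^{-1}e^{-ms}$ with $c_n>0$. Let $\delta(x,y)$ be the complex distance on $\tM$ and put
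\[
(E_ju)(x)=\int_{\tM}G_j(\delta(x,y))\,u(y)\,\vol_g(y),\qquad E_0={\rm id}.
\]
We have $\re\delta\ge\eps d$ by Lemma~\ref{l-distance}, and the volume of balls grows at most exponentially. By Schur's test the $E_j$ are bounded on $L^2$ for large $m$.

We claim that $(\Delta_g+m^2)E_j=E_{j-1}$ in the sense of distributions. Away from the diagonal we have $\Delta_gF(\delta)=-F''(\delta)-(n-1)F'(\delta)/\delta$ for holomorphic $F$, so the kernels satisfy the same equations as on $\RR^n$. The boundary terms on a small sphere around $y$ tend to $0$ for $j\ge2$. For $j=1$ they tend to the value of the test function at $y$, multiplied by
\[
\frac1{\Vol(S^{n-1})}\int_{S^{n-1}}\prod_l\lambda_l^{1/2}\,\Big(\sum_l\lambda_lv_l^2\Big)^{-n/2}dv ,
\]
where the $\lambda_l$ are the diagonal entries of $g_y$. This factor equals $1$ for positive $\lambda_l$, and hence for all allowable $\lambda_l$ by analytic continuation. This proves the claim.

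The local elliptic estimates for $\Delta_g$ are uniform because $M$ is closed. So $E_j$ maps $L^2$ into $H^1$, and $E_j=R^j$. It follows that
\[
\Tr R^k=c_n\,m^{-1}\,\Vol(M,g)
\]
for large $m$, and then for all $m>0$. Since $\re\Vol(M,g)>0$, this contradicts (\ref{upper}) as $m\to0$. Hence $\Gamma$ is virtually abelian.

We return to the original manifold $M$. Choose a subgroup $\Gamma'\subset\Gamma$ of finite index such that the Zariski closure $H$ of $\rho(\Gamma')$ is abelian and connected. Let $z\mapsto Az+b$ be a vector field in the Lie algebra of $H$. The form $\alpha=(AD+b)\cdot dD$ descends to the closed manifold $\tM/\Gamma'$, and $d\alpha$ is parallel. Integration by parts gives $\int g(d\alpha,d\bar\alpha)\,\vol_g=0$. By (\ref{forms}) we have $d\alpha=0$, that is, $A=0$.

Therefore $H$ consists of translations, and the linear part of $\rho(\Gamma)$ is finite. This linear part is the holonomy group of the Levi-Civita connection. After conjugation it lies in $\OO(n)$. Then the diffeomorphism $\re D:\tM\to\RR^n$ of Subsection~\ref{ss-ae} turns the deck transformations into Euclidean motions. This is statement 3.

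\subsection{$\kappa=-1$, $n=3$, $M$ closed}

The notation and the two lemmas which follow apply to the conformally compact case as well. We identify $\CC^4$ with the space of complex $(2\times2)$-matrices, where $z\cdot z=-\det z$. Then $X_{-1}=\SL(2,\CC)$, and $\RR^{3,1}$ is the space of Hermitian matrices. Since $M$ is oriented, $\vol_g$ is a $\Gamma$-invariant 3-form, and $\rho$ takes values in ${\rm SO}(4,\CC)$. Thus
\[
D(\gamma x)=A_\gamma D(x)B_\gamma^{-1},\qquad A_\gamma,B_\gamma\in\SL(2,\CC).
\]
The classes of $A_\gamma$ and $B_\gamma$ define representations $\rho_1,\rho_2:\Gamma\to\PSL(2,\CC)$. Replacing $D$ by the inverse matrix interchanges them. From $D(x)\cdot D(y)=-\cosh\delta(x,y)$ and Lemma~\ref{l-distance} we obtain
\begin{equation}\label{two}
D(x)\cdot D(y)\ne0,\qquad|D(x)\cdot D(y)|\ge\sinh(\eps\,d(x,y))\qquad(x,y\in\tM).
\end{equation}
In particular, the pair $(\rho_1,\rho_2)$ is a proper map on $\Gamma$.

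A null vector $\xi\ne0$ is a matrix of rank one. We identify its projective class with $(a,b)=(\im\xi,\ker\xi)\in\CP\times\CP$. The real null lines are the pairs $(a,a^\perp)$, where $a^\perp$ is the Hermitian orthogonal complement. For $z\in\SL(2,\CC)$ the equation $z\cdot\xi=0$ means $zb=a$. Let $\Lambda\subset\CP\times\CP$ be the closed set of null lines which are limits of lines $\CC D(x_l)$.

\begin{lemma}\label{l-limit}
For every null vector $\xi\ne0$ the function $D\cdot\xi:\tM\to\CC$ is a submersion at each of its zeros. If $(a,b)\in\Lambda$, then $D(x)b\ne a$ for all $x$.
\end{lemma}

\begin{proof}
At a zero the gradient of $D\cdot\xi$ is the null vector $\xi$, so Lemma~\ref{l-linear} applies. Consequently the zeros persist under small changes of $\xi$ in $\CC^4$. If $\xi$ is a limit of multiples of the $D(x_l)$, then there are no zeros, by (\ref{two}).
\end{proof}

\begin{lemma}\label{l-real}
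Suppose that $\rho_2(\gamma)=(\rho_1(\gamma)^*)^{-1}$ for all $\gamma$ and that $\Lambda$ contains all real null lines. Then, after replacing $D$ by $-D$ if necessary, $D(\tM)\subset T_{-1}$, and $(M,g)$ is a contour deformation of $H^3/\rho_1(\Gamma)$.
\end{lemma}

\begin{proof}
Write $D(x)=u+iv$ with $u,v\in\RR^{3,1}$. Then $u\cdot v=0$ and $v\cdot v=u\cdot u+1$. By Lemma~\ref{l-limit}, no real null vector is orthogonal to both $u$ and $v$. The orthogonal complement of $u$ and $v$ has dimension at least two, so it is positive definite. Hence their span contains a timelike vector, and $u$ is timelike. As $\tM$ is connected, we may assume that $D(\tM)\subset T_{-1}$. Now $\rho(\gamma)z=\pm A_\gamma zA_\gamma^*$, and the sign is positive because $\rho(\gamma)$ preserves $D(\tM)$. Thus $\rho(\Gamma)$ preserves $H^3$.

For $p\in H^3$ consider the norm $|z|_p^2=z\cdot\bar z+2|z\cdot p|^2$ on $\CC^4$. It equals $1$ on the fibre of $\pr$ over $p$, and $|z|_p\le e^{{\rm dist}(p,p')}|z|_{p'}$. Hence
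\[
|z\cdot z'|\le e^{{\rm dist}(\pr\,z,\;\pr\,z')}\qquad(z,z'\in T_{-1}).
\]
By (\ref{two}) the map $\pr\circ D$ is proper, and Lemma~\ref{l-graph} applies.
\end{proof}

Now let $M$ be closed. We show that $\rho_1$ and $\rho_2$ are both proper. Suppose that $\rho_1$ is not. Then there are distinct $\gamma_l\in\Gamma$ with $A_{\gamma_l}\to1$, and $B_{\gamma_l}$ leaves every compact set. Along a subsequence, $B_{\gamma_l}^{-1}/\|B_{\gamma_l}^{-1}\|$ converges to a matrix $B$ of rank one. For each $y$ the lines $\CC D(\gamma_ly)$ converge to $\CC D(y)B$. By Lemma~\ref{l-limit}, the pair $(\ker B,\im B)$ belongs to the set
\[
{\cal P}=\{(b,b')\in\CP\times\CP\;|\;D(x)b\ne D(y)b'\mbox{ for all }x,y\in\tM\}.
\]
This set is invariant under $\rho_2(\Gamma)$ and does not meet the diagonal. It is compact, because its complement is open by the first part of Lemma~\ref{l-limit}.

We claim that $\rho_2(\Gamma)$ preserves a point or a geodesic of $H^3$. If the group is bounded, it fixes a point. Otherwise it contains a sequence which converges to a constant map on the complement of one point $b_0\in\CP$. Then every pair in $\cal P$ contains $b_0$. Suppose that $\cal P$ contains two different unordered pairs. Then $\rho_2(\Gamma)$ fixes $b_0$. It acts on $\CP\setminus\{b_0\}=\CC$ by affine maps which preserve a compact set with at least two points, so it is bounded after all. Hence $\cal P$ contains only one unordered pair, and the geodesic with these endpoints is invariant.

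Denote the invariant point or geodesic by $F_2$. The group $\Gamma$ is torsion-free of cohomological dimension three. So it cannot act properly and isometrically on a Euclidean space of dimension at most two. Hence $\rho_2$ is not proper either, and by symmetry $\rho_1(\Gamma)$ preserves a point or a geodesic $F_1$. But then $\Gamma$ acts properly on $F_1\times F_2$, which is again impossible.

Thus $\rho_1$ and $\rho_2$ are discrete and faithful. They are cocompact because $H_3(\Gamma;\ZZ)=H_3(M;\ZZ)\ne0$. Multiplying $D$ on the right by a constant matrix conjugates $\rho_2$. By Theorem~\ref{t-rigid} we may therefore assume that
\[
\rho_2=\rho_1\qquad\mbox{or}\qquad\rho_2=(\rho_1^*)^{-1}.
\]
For $\gamma\ne1$ let $a^\pm$ and $b^\pm$ be the attracting and repelling fixed points of $\rho_1(\gamma)$ and $\rho_2(\gamma)$. By Lemma~\ref{l-limit} there is an $x$ with $D(x)b^-\ne a^-$. Then the lines through $A_\gamma^lD(x)B_\gamma^{-l}$ converge to $(a^+,b^+)$, so this pair lies in $\Lambda$. The points $a^+$ are dense in $\CP$.

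If $\rho_2=\rho_1$, it follows that $\Lambda$ contains the diagonal. This contradicts Lemma~\ref{l-limit}, since $D(x)$ has an eigenvector. Hence $\rho_2=(\rho_1^*)^{-1}$ and $b^+=(a^+)^\perp$, and $\Lambda$ contains all real null lines. Lemmas~\ref{l-real} and \ref{l-graph} give statement 4.

\subsection{$\kappa=-1$, $n=3$, $(M,g)$ conformally compact}

Let $S$ be the boundary of the universal covering of $\bar M$. We first extend $\xi=rD$ to $S$. For a complex metric with Schouten tensor ${\sf P}$, consider the equation
\[
\mbox{trace-free part of }(\nabla^2\sigma+{\sf P}\sigma)=0 .
\]
It is invariant under $(g,\sigma)\mapsto(r^2g,r\sigma)$, and it is equivalent to the closed linear system
\[
d\sigma=\theta,\qquad\nabla\theta=-{\sf P}\sigma-\tau g,\qquad d\tau={\sf P}(\theta^\sharp,\cdot)
\]
(see \cite{BEG}). Both facts are tensor identities, so they hold for complex metrics. The components of $D$ solve the equation for $g$, since $\nabla^2D=gD$ and ${\sf P}=-\frac12g$. Hence the components of $\xi$ solve it for $\bar g$. The system for $\bar g$ has smooth coefficients up to the boundary. Integrating it along a collar shows that $\xi$ extends smoothly to $\tM\cup S$. We have
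\begin{equation}\label{xi}
\xi\cdot\xi=-r^2,\qquad d\xi\cdot d\xi=\bar g-dr^2 .
\end{equation}

On $S$ the vector $\xi$ is null. It does not vanish there, for at a zero the second derivative of $\xi\cdot\xi=0$ along $S$ would give $\bar g|_{TS}=0$. So we obtain maps $a=\im\xi$ and $b=\ker\xi$ from $S$ to $\CP$. They are equivariant under $\rho_1$ and $\rho_2$, and $(a,b)$ takes values in $\Lambda$. In affine coordinates,
\begin{equation}\label{boundary}
\xi=\lambda\begin{pmatrix}a&-ab\\1&-b\end{pmatrix},\qquad\bar g|_{TS}=\lambda^2\,da\,db,\qquad\xi\cdot\xi'=-\tfrac12\lambda\lambda'(a-a')(b-b'),
\end{equation}
where $\lambda\ne0$ and the primes refer to a second point of $S$. By (\ref{W}), neither $da$ nor $db$ vanishes on a non-zero real vector. Thus $a$ and $b$ are local diffeomorphisms.

Next we show that they are injective. Let $x\ne y$ be points of $S$. Suppose first that exactly one of the equations $a(x)=a(y)$ and $b(x)=b(y)$ holds. By (\ref{boundary}), the function $\xi\cdot\xi(y):S\to\CC$ has a regular zero at $x$. This zero persists when $y$ and a neighbourhood of $x$ in $S$ are pushed slightly into the interior. That contradicts (\ref{two}).

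Suppose now that both equations hold, so that $\xi(y)$ is a multiple of $\xi(x)$. Choose smooth curves $x_t$ and $y_t$ starting at $x$ and $y$ with $r(x_t)=r(y_t)=t$. By (\ref{xi}), the derivatives of $\xi(x_t)$ and $\xi(y_t)$ at $t=0$ are orthogonal to $\xi(x)$. Hence $\xi(x_t)\cdot\xi(y_t)=O(t^2)$, and $D(x_t)\cdot D(y_t)$ stays bounded as $t\to0$. On the other hand $d(x_t,y_t)\to\infty$, because $x\ne y$ and $h=r^{-2}\bar h$. This contradicts (\ref{two}) as well.

Thus $a$ and $b$ are equivariant diffeomorphisms from $S$ onto open sets $\Omega_1,\Omega_2\subset\CP$. The group $\Gamma$ acts freely and properly on $S$. So each $\rho_j$ is discrete and faithful, and $\Omega_j$ lies in its domain of discontinuity. Consider the connected manifolds with boundary
\[
\bar N_j=(H^3\cup\Omega_j)/\rho_j(\Gamma),\qquad j=1,2 .
\]
Since $H^3\cup\Omega_j$ is contractible, the equivariant map $S\to\Omega_j$ extends to an equivariant continuous map $\tM\cup S\to H^3\cup\Omega_j$. We get a map $\bar M\to\bar N_j$ which is a diffeomorphism between the boundaries. The image of the fundamental class in $H_3(\bar N_j,\partial\bar N_j;\ZZ)$ has non-zero boundary. This group is therefore non-zero, and $\bar N_j$ is compact. It follows that $\rho_j$ is convex cocompact and that $\Omega_j$ is its whole domain of discontinuity.

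If the limit set of $\rho_1$ has more than two points, then every component of $\Omega_1/\rho_1(\Gamma)\cong\partial\bar M$ is a hyperbolic surface. Otherwise $\Gamma$ is trivial or generated by one loxodromic element, and $\bar N_1$ is a ball or a solid torus. This proves the first part of statement 5.

Now let the boundary metric be real. By (\ref{boundary}), $a$ is conformal and $b\circ a^{-1}:\Omega_1\to\Omega_2$ is antiholomorphic. The map $a\mapsto a^\perp$ is antiholomorphic and conjugates $\rho_1$ to $(\rho_1^*)^{-1}$. By Theorem~\ref{t-rigid} there is a $C\in\SL(2,\CC)$ with $b=Ca^\perp$ on $S$. We replace $D$ by $DC$. Then $b=a^\perp$ and $\rho_2=(\rho_1^*)^{-1}$. Since $\Omega_1$ is dense in $\CP$, the set $\Lambda$ contains all real null lines. By Lemma~\ref{l-real}, $(M,g)$ is a contour deformation of $N=H^3/\rho_1(\Gamma)$.

It remains to identify the boundary values of $\pr\circ D$. Fix $p_0\in H^3$, let $z\in T_{-1}$, and let $\nu$ be the real null line at the end of the ray from $p_0$ through $p=\pr\,z$. The translation along this ray from $p_0$ to $p$ maps a vector of $|\cdot|_{p_0}$-norm $1$ to $z$. It stretches $\nu$ by $e^{{\rm dist}(p_0,p)}$ and has norm $1$ on the Hermitian orthogonal complement of $\nu$. So $z$ has distance at most $1$ from $\CC\nu$. Now let $z=D(y)=\xi(y)/r(y)$ with $y\to x\in S$. Then $z\to\infty$ and $\CC z\to\CC\xi(x)$. Hence $p$ leaves every compact set and $\CC\nu\to\CC\xi(x)$, that is, $p\to a(x)$. Thus $\pr\circ D$ extends continuously by the conformal map $a$.

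\medskip
This completes the last case, and with it the proof of the theorem stated in the introduction.

\end{document}
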